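\documentclass[onecolumn,amsmath,amssymb,aps]{revtex4}

\begin{document}

\title{Limits to the thermodynamic efficiency of rocked ratchets at finite barrier height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The efficiency $\eta$ of an overdamped rocked ratchet is optimized over the
potential, the waveform and the load, with the barrier height $q$ fixed in units
of $k_BT$. We prove that $\eta\le\tanh^4(q/4)$ at every driving frequency. In the
adiabatic limit the optimum obeys $1-\eta\sim9(q/12)^{1/3}e^{-q/3}$ for large $q$.
It is reached with temporal asymmetry $\epsilon=1/3$ in a saw tooth that carries a
narrow spike and a narrow well. The best plain saw tooth loses $3^{1/3}$ times as
much. At finite frequency the optimal $1-\eta$ is of order exactly $e^{-q/2}$. This
order is reached even in a symmetric potential, whose adiabatic efficiency can
never exceed $1/2$. If the potential itself may be modulated, the exact optimum is
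$\tanh^2(q/4)$ for every $q$.
\end{abstract}

\maketitle

\section{Introduction}

A Brownian particle in a periodic potential can move against a load when it is
shaken by a force of zero mean, provided a spatial or a temporal symmetry is
broken~\cite{magnasco,chialvo}. Such rocked ratchets are among the simplest
machines that work in the presence of strong noise, and they have been realized in
many settings~\cite{reiman,hanggi}. Stochastic energetics~\cite{sekimoto,seifert}
assigns them a thermodynamic efficiency $\eta$, for which the second law gives only
$\eta\le1$. The first values computed were below one percent~\cite{kamegawa}.

Sokolov~\cite{sokolov1} showed that much more is possible. Without noise, an
adiabatically rocked saw tooth of spatial asymmetry $\Delta$ has maximal efficiency
$(1+|\Delta|)/2$. This tends to unity as one flank becomes vertical, because the
flank can then hold a very large reverse force. He also found a reversible mode in
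which the force is synchronized with the position of the particle. For this mode he
estimated $1-\eta\sim q^{-1/5}$, where $q=Q/k_BT$ and $Q$ is the barrier height. He
later optimized a given saw tooth numerically at finite
temperature~\cite{sokolov2}. Krishnan, Roy and Jayannavar~\cite{krj} combined the
saw tooth with a two-level force of temporal asymmetry $\epsilon$. In the adiabatic
limit at $q=100$ they found about $40\%$ for the symmetric potential and about
$90\%$ for $\Delta=0.9$.

Lade~\cite{lade} proved that two-level forces maximize the adiabatic current.
Finite frequency~\cite{dan} and roughness of the potential~\cite{camargo} can raise
the efficiency in particular models. Suitably designed flashing ratchets become
highly efficient as their barriers grow~\cite{parrondo,tsong}. General bounds on
efficiency and dissipation are also available, but they are expressed through
currents and their fluctuations or response~\cite{pietzonka,dechant,koyuk}. To our
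knowledge, the best efficiency that a barrier of given height allows at a given
temperature has not been determined.

In the present work we address this question. Let $\eta^*(q)$ be the supremum of
the efficiency over all periodic potentials of height at most $q$, all periodic
forces of zero mean, and all loads. Let $\eta_{\rm ad}(q)$ be the same supremum in
the adiabatic limit, which is the problem of Ref.~\cite{krj} with the shapes left
free. We prove that
\begin{equation}
\eta^*(q)\le\tanh^4(q/4)\qquad\text{for every }q>0,
\label{R1}
\end{equation}
and that, as $q\to\infty$,
\begin{gather}
1-\eta_{\rm ad}(q)=[9+o(1)]\,(q/12)^{1/3}\,e^{-q/3},
\label{R2}\\
[8-o(1)]\,e^{-q/2}\le1-\eta^*(q)\le19\,e^{-q/2}.
\label{R3}
\end{gather}
The adiabatic optimum is thus fixed together with its prefactor, and driving at
finite frequency is exponentially better. We also solve the optimization within the
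saw tooth family of Ref.~\cite{krj}, and we compare slow and fast driving when
temporal asymmetry acts alone.

\section{The Model}

We measure energies in units of $k_BT$ and set the friction coefficient to unity.
The particle obeys
\begin{equation}
\dot x=-V'(x)+F(t)-L+\xi(t),
\end{equation}
where $\xi$ is Gaussian white noise with correlation $2\delta(t-t')$. The potential
is continuous, piecewise smooth with bounded slope, and periodic, with
$\max V-\min V\le q$. Its period $\lambda$ is arbitrary, since it can be scaled away
without changing $q$ or $\eta$. The force $F$ is bounded, piecewise continuous and
periodic, with zero mean, and $L>0$ is the load. We write $f=F-L$.

At long times the density $\rho(x,t)$, normalized on one cell, is the positive
time-periodic solution of
\begin{equation}
\partial_t\rho=-(\rho u)',\qquad u=f-V'-\rho'/\rho .
\label{FP}
\end{equation}
Angular brackets denote averages with $\rho$, and a bar denotes the time average.
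The mean velocity is $v=\langle u\rangle$, and
\begin{equation}
P_{\rm in}=\overline{Fv},\qquad P_{\rm out}=L\bar v,\qquad
\eta=P_{\rm out}/P_{\rm in}
\end{equation}
whenever $P_{\rm out}>0$. Equation~(\ref{FP}) gives
$\frac{d}{dt}\langle V+\ln\rho\rangle=fv-\langle u^2\rangle$. Averaging over a
period yields the usual balance~\cite{seifert}
\begin{equation}
P_{\rm in}-P_{\rm out}=\overline{fv}=\overline{\langle u^2\rangle}.
\label{bal}
\end{equation}
If $V$ also depends periodically on time, $P_{\rm in}$ acquires the term
$\overline{\langle\partial_tV\rangle}$, and the two outer members of
Eq.~(\ref{bal}) remain equal.

For a constant force $\pm f$ with $f>0$, the stationary velocity is given by
Stratonovich's formula~\cite{reiman},
\begin{equation}
v(\pm f)=\pm\frac1{\tau_\pm(f)},\qquad
\tau_\pm(f)=\frac1\lambda\int_0^\lambda\!dx\int_0^\infty\!dy\;
e^{V(x\pm y)-V(x)-fy}.
\label{tau}
\end{equation}
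Thus $v(f)$ is increasing. Also $1/f\le\tau_\pm(f)\le e^q/f$, where the lower bound
is Jensen's inequality. We call $\mu(f)=v(f)/f$ the mobility. In the adiabatic limit
$v(t)$ is replaced by $v(f(t))$.

Some of our examples have vertical walls. Smoothing these does not increase the
height, and $\tau_\pm$ converges by dominated convergence as the smoothing is
removed. Such examples therefore count in the suprema.

\section{Results and Discussions}

\emph{A bound for every drive.} We start with Eq.~(\ref{R1}). Put $c=\cosh(q/2)$.
We claim that at each instant
\begin{equation}
\langle u^2\rangle\ge G(f,v)\equiv v^2+\frac{(f-v)^2}{c^2-1}.
\label{inst}
\end{equation}
Shift $V$ so that $|V|\le q/2$, and let $Y=e^V$. The function
$\rho Y(u-f)=-(\rho e^V)'$ integrates to zero over a cell. Hence
${\rm Cov}(Y,u)=(f-v)\langle Y\rangle$. Next we use the standard argument for the
variance of a bounded variable~\cite{bhatia}. From
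$(e^{q/2}-Y)(Y-e^{-q/2})\ge0$ we get
$\langle Y^2\rangle\le2c\langle Y\rangle-1\le c^2\langle Y\rangle^2$, so that
${\rm Var}\,Y\le(c^2-1)\langle Y\rangle^2$. The Cauchy--Schwarz inequality now
gives $(f-v)^2\le(c^2-1){\rm Var}\,u$, which is Eq.~(\ref{inst}).

The quadratic form $G$ can be written in two ways,
\begin{equation}
G(f,v)=\frac{(f+cv)^2}{c^2-1}-\frac{2fv}{c-1}
      =\frac{(f-cv)^2}{c^2-1}+\frac{2fv}{c+1}.
\end{equation}
Its time average splits as
$\overline{G(f,v)}=G(-L,\bar v)+\overline{G(F,v-\bar v)}$. We apply the first
expression to the first term and the second expression to the second. With
Eq.~(\ref{bal}) this gives
\begin{equation}
P_{\rm in}-P_{\rm out}\ge\frac{2P_{\rm out}}{c-1}+\frac{2P_{\rm in}}{c+1}.
\label{two}
\end{equation}
Therefore $\eta\le[(c-1)/(c+1)]^2=\tanh^4(q/4)$, as claimed. For example, no rocked
ratchet reaches $1\%$ if $q\le1.3$, and $90\%$ requires $q>8.6$.

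Equation~(\ref{inst}) also holds for a time-dependent potential whose height never
exceeds $q$. Using only $\overline{G(F,v-\bar v)}\ge0$ for the second term, we
obtain
\begin{equation}
\eta\le\frac{c-1}{c+1}=\tanh^2(q/4)
\label{flash}
\end{equation}
for any combination of flashing and rocking.

This bound is sharp for every $q$. Take $F=0$, $L=(c-1)U$, and a travelling
potential $V(x-Ut)$, where $V$ is a square wave of height $q$ with wells and
barriers of equal width. In the moving frame the force is $-L-U$. Hence
$v=U-(L+U)\mu(-L-U)$ and $P_{\rm in}=-U\langle V'\rangle=U(v+L)$. As $U\to0$,
Eq.~(\ref{tau}) shows that $1/\mu$ tends to the product of the cell averages of
$e^V$ and $e^{-V}$, which is $c^2$. Then $v/U\to1-1/c$ and $\eta\to(c-1)/(c+1)$.

\medskip
\emph{Two levels suffice in the adiabatic limit.} The corresponding fact for the
current is due to Lade~\cite{lade}. Fix $V$ and $L$, and suppose that
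$P_{\rm out}\le\eta_0P_{\rm in}$ for all two-level forces. Put
$\psi(F)=(\eta_0F-L)\,v(F-L)$, so that $\bar\psi=\eta_0P_{\rm in}-P_{\rm out}$. The
hypothesis says that $\psi(F_1)/F_1\ge\psi(F_2)/F_2$ whenever $F_1>0>F_2$. Since
also $\psi(0)>0$, there is a constant $k$ with $\psi(F)\ge kF$ for all $F$. Hence
$\bar\psi\ge0$ for every waveform of zero mean. Two-level forces without positive
output satisfy the hypothesis for any $\eta_0\ge0$, because $P_{\rm in}\ge0$ when
$v(f)$ is increasing.

It is therefore enough to take $f=a>0$ for a fraction $p$ of the period and
$f=-b<0$ for the rest. This is the drive of Ref.~\cite{krj}, with
$p=(1-\epsilon)/2$. We have $L=(1-p)b-pa$ and
$P_{\rm in}=p(1-p)(a+b)[v(a)-v(-b)]$. Define
\begin{equation}
r=\frac ab,\qquad
\Gamma=\frac{v(a)}{|v(-b)|}=\frac{\tau_-(b)}{\tau_+(a)},\qquad
\theta=\frac p{1-p}=\frac{1-\epsilon}{1+\epsilon}.
\end{equation}
The load and the output are positive when $1/\Gamma<\theta<1/r$, and then
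\begin{equation}
1-\eta=\frac{(1+\theta)(r\Gamma+1/\theta)}{(1+r)(1+\Gamma)}.
\label{def}
\end{equation}
The best temporal asymmetry is given by $\theta=(r\Gamma)^{-1/2}$. Consequently
\begin{equation}
\frac1\eta-1\ge\left(\frac{1+\sqrt{r\Gamma}}{\sqrt\Gamma-\sqrt r}\right)^2
>\left(\sqrt r+\frac1{\sqrt\Gamma}\right)^2,
\label{opt}
\end{equation}
with equality in the first step at that $\theta$.

For a reflection symmetric potential $\tau_+=\tau_-$, so either $r\ge1$ or
$\Gamma<1$. Equation~(\ref{opt}) then shows that
\begin{equation}
\eta\le1/2
\label{half}
\end{equation}
for every symmetric potential, every adiabatic waveform and every temperature. This
extends Sokolov's value for the noiseless symmetric saw tooth~\cite{sokolov1} and
caps the $\Delta=0$ results of Ref.~\cite{krj}.

The constant $1/2$ cannot be lowered. Take the symmetric saw tooth with
$\lambda=1$, and let $a=2q(1+\delta)$ and $b=2q(1-\delta)$. Its slope is $\pm2q$, so
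$\tau_+(a)\le1/(2q\delta)$. Pairs of points on a single flank give
$\tau_-(b)\ge1/8$. Thus $\Gamma\to\infty$ as $q\to\infty$, and the optimal $\eta$
tends to $1/(1+r)$. Now let $\delta\to0$.

\medskip
\emph{A limit on rectification.} The main step towards Eq.~(\ref{R2}) is the
following inequality. For every potential of height at most $q$ and all $a,b,h>0$,
\begin{equation}
\Gamma\le(1+r)\,e^h+\frac{r^2e^q}{4h}.
\label{rect}
\end{equation}
The idea is that backward motion is blocked only by large steps of the potential,
and that frequent large steps slow down the forward motion.

To prove it, introduce the periodic functions
\begin{equation}
A(x)=\int_{-\infty}^xe^{-V(z)-a(x-z)}\,dz,\qquad\phi=Ae^V .
\label{phi}
\end{equation}
The cell average of $\phi$ is $\tau_+(a)$. Since $A'=e^{-V}-aA$,
\begin{equation}
-(\ln A)'=a-1/\phi\le a^2\phi/4 .
\end{equation}
The total fall of $\ln A$ per unit length is therefore at most $a^2\tau_+(a)/4$. By
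periodicity the same is true of its total rise.

Let $\Lambda(x)=\int_0^x\max\{(\ln A)',0\}\,dx'$. For each integer $k$ mark one
point $z_k$ at which $\Lambda(z_k)=kh$. If $\Lambda\equiv0$, no points are marked.
The marks have two properties:
\begin{itemize}
\item[(i)] their number per unit length is at most $a^2\tau_+(a)/4h$;
\item[(ii)] if $y<x$ and no mark lies between them, then $A(x)\le e^hA(y)$.
\end{itemize}

By Eq.~(\ref{tau}), $\tau_-(b)$ is the integral, per unit length, of
$e^{V(y)-V(x)-b(x-y)}$ over all pairs $y<x$. The pairs that straddle a given mark
contribute at most $e^q/b^2$. By (i), all pairs that straddle some mark contribute
at most $\tau_+(a)\,r^2e^q/4h$ per unit length.

For the other pairs fix $y$, and let $z\le\infty$ be the next mark to its right. We
substitute $e^{-V}=A'+aA$, integrate by parts, and use (ii):
\begin{align}
\int_y^ze^{-V(x)-b(x-y)}\,dx
&=e^{-b(z-y)}A(z)-A(y)+(a+b)\int_y^ze^{-b(x-y)}A(x)\,dx\nonumber\\
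&\le(1+r)\,e^hA(y).
\end{align}
Multiplying by $e^{V(y)}$ and averaging over $y$ gives $(1+r)e^h\tau_+(a)$. The two
contributions add up to Eq.~(\ref{rect}).

\medskip
\emph{The adiabatic optimum.} If $r>1$, Eq.~(\ref{opt}) gives $\eta<1/2$, so we may
assume $r\le1$. Suppose that a class of potentials satisfies
\begin{equation}
\Gamma\le K+\frac{r^2e^q}{4h}\quad(r\le1),\qquad
\omega\equiv(he^{-q})^{1/3}\to0,\qquad K\omega\to0
\label{hyp}
\end{equation}
as $q\to\infty$. Writing $r=\omega\zeta$, we have
$\omega\Gamma\le K\omega+\zeta^2/4$. Equation~(\ref{opt}) becomes
\begin{equation}
\frac1\eta-1\ge\omega\,\inf_{\zeta>0}
\left[\sqrt\zeta+\Big(K\omega+\frac{\zeta^2}4\Big)^{-1/2}\right]^2 .
\end{equation}
As $K\omega\to0$ the infimum tends to
$\min_\zeta(\sqrt\zeta+2/\zeta)^2=9\cdot4^{-1/3}$, attained at $\zeta=4^{2/3}$.
Hence, uniformly over the class,
\begin{equation}
1-\eta\ge[9-o(1)]\,(h/4)^{1/3}e^{-q/3}.
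\label{low}
\end{equation}
By Eq.~(\ref{rect}), the class of all potentials satisfies Eq.~(\ref{hyp}) with
$h=q/3-\ln q$ and $K=2e^{q/3}/q$. This proves the lower bound on $1-\eta_{\rm ad}$
in Eq.~(\ref{R2}).

We now construct a ratchet that attains it. Take $\lambda=1$, $w=e^{-q/3}$,
$s=q/3-\ln q$ and, from here on, $h=q-2s$. Define
\begin{equation}
V(x)=hx+\begin{cases}
-s,&0<x<w\quad\text{(well)},\\
0,&w<x<1-w,\\
s,&1-w<x<1\quad\text{(spike)}.
\end{cases}
\label{spike}
\end{equation}
Its height is $q$. Drive it with
\begin{equation}
\epsilon=1/3,\qquad a=2h,\qquad b=(h^2e^q/2)^{1/3},
\label{drive}
\end{equation}
so that $\theta=1/2$, $L=(2b-a)/3$ and $r=(16he^{-q})^{1/3}$.

For $y>x$ we have
\begin{equation}
e^{V(y)-V(x)}\le e^{h(y-x)}\,[1+e^s\,1_{\rm well}(x)]\,[1+e^s\,1_{\rm spike}(y)] .
\end{equation}
Inserting this in Eq.~(\ref{tau}) and using $we^s\le1/q$ gives
\begin{equation}
\tau_+(2h)\le\frac{1+2we^s}h+(we^s)^2\,\frac{e^{-h(1-2w)}}{1-e^{-h}}
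=\frac{1+o(1)}h .
\end{equation}
For the backward direction we keep only the pairs formed by a well and the spike
adjacent to it. Since $bw\to\infty$ and $h/b\to0$,
\begin{equation}
\tau_-(b)\ge e^q\left[\frac{1-e^{-(b+h)w}}{b+h}\right]^2
=[1-o(1)]\,\frac{e^q}{b^2}.
\end{equation}
Thus $\Gamma\ge[1-o(1)]\,he^q/b^2=[4-o(1)]/r$, and Eq.~(\ref{def}) yields
\begin{equation}
1-\eta\le\frac32\Big(r+\frac2\Gamma\Big)\le[9+o(1)]\,(h/4)^{1/3}e^{-q/3}.
\label{up}
\end{equation}
As $h\sim q/3$, this completes the proof of Eq.~(\ref{R2}).

The spike and the well are wide enough to stop the particle under the strong force
$-b$, but too narrow to delay it under the weak force $a$. They supply two thirds
of the barrier, so the forward stroke has to climb only the remaining third. At
$q=100$, the value used in Ref.~\cite{krj}, the leading term of Eq.~(\ref{R2}) is
$6\times10^{-14}$. The price is a load of order $q^{2/3}e^{q/3}$ and correspondingly
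steep walls.

\medskip
\emph{The plain saw tooth.} For saw teeth of height $q$, optimized over $\Delta$,
the adiabatic waveform and the load, the result is
\begin{equation}
1-\eta_{\rm saw}(q)=[9+o(1)]\,(q/4)^{1/3}e^{-q/3}.
\label{saw}
\end{equation}
The derivation of Eq.~(\ref{up}) applies unchanged with $s=0$ and $h=q$. So this
value is attained for $\Delta\to1$ with the drive~(\ref{drive}). For the converse we
verify Eq.~(\ref{hyp}) with $h=q-2$ and $K=e^3q^2$, for large $q$. Let $\lambda=1$
and let $\lambda_1$ be the length of the rising flank. In each cell, the sets
$\{V\le\min V+1\}$ and $\{V\ge\max V-1\}$ are intervals of length $1/q$.

First let $a<1$. Pairs of points in these intervals give
$\tau_+(a)\ge e^{q-2}/[q^2(e^a-1)]\ge e^{q-3}/(q^2a)$. Together with
$\tau_-(b)\le e^q/b$ this yields $\Gamma\le e^3q^2r\le K$.

Now let $a\ge1$. For $D\le q$ we have $e^D\le1+e^q\max\{D,0\}/q$, and the cell
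average of $\max\{V(x-y)-V(x),0\}$ is at most $qy$. Hence
$\tau_-(b)\le1/b+e^q/b^2$, and
\begin{equation}
\Gamma\le r+\frac{r^2e^q}{a^2\tau_+(a)} .
\end{equation}
It remains to show that $a^2\tau_+(a)\ge4(q-2)$. Put $\alpha=a\lambda_1$.

If $\alpha\le q/2$, take subintervals of length $1/(qa)$ of the two intervals above,
containing a minimum and the next maximum. They give
$a^2\tau_+(a)\ge e^{q/2-3}/q^2$, which suffices.

If $\alpha>q/2$, pairs on a single rising flank give
\begin{equation}
a^2\tau_+(a)\ge\alpha^2\int_0^1(1-y)\,e^{(q-\alpha)y}\,dy .
\end{equation}
For $\alpha\le q$ this is at least $q^2/8$. For $k=\alpha-q>0$ the integral equals
$(k-1+e^{-k})/k^2$, which is at least $1/(k+2)$ because $\tanh(k/2)\le k/2$. Finally
$\alpha^2/(\alpha-q+2)\ge4(q-2)$. Equation~(\ref{saw}) now follows from
Eq.~(\ref{low}).

\medskip
\emph{Finite frequency.} The lower bound in Eq.~(\ref{R3}) is the expansion of
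Eq.~(\ref{R1}). To reach that order we must avoid the main loss of the adiabatic
ratchet, in which a particle that escapes backward slides down a whole cell under a
strong force. We therefore collect many teeth into a comb and separate successive
combs by long flat stretches. The strong forces are applied only while the particle
is in a comb. Timing the force to the motion is the idea of Ref.~\cite{sokolov1}.
Here it is done without feedback, and we prove that the synchronization survives
the noise.

Let $W$ be a tooth potential of period $d$ and height at most $q$. From now on
$\tau_\pm$ and $\mu$ refer to $W$. Choose $g,b>0$ and define
\begin{equation}
S=\tau_+(g)+\tau_-(b),\quad I=\frac1{\mu(-b)}-\frac1{\mu(g)},\quad
a=\sqrt{\frac{g+b}S},\quad\kappa=\frac{\sqrt{(g+b)S}}I .
\end{equation}
We shall show that
\begin{equation}
\eta^*(q)\ge(1+2\kappa)^{-2}\qquad\text{if }I>0\text{ and }\mu(a)\le\mu(g).
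\label{comb}
\end{equation}

One cell of the ratchet consists of a comb $[0,N]$, where $V=W$ and $N$ is a
multiple of $d$, followed by a flat of length $N\ell$, where $V=W(0)$. One period of
the total force $f(t)$ consists of the following stages:
\begin{itemize}
\item[(a)] $f=g$ for a time $N\tau_+(g)$ and then $f=-b$ for a time $N\tau_-(b)$,
this pair being applied $n\ge1$ times;
\item[(b)] $f=g$ once more for a time $N\tau_+(g)$;
\item[(c)] $f=a$ for a time $N\ell/a$.
\end{itemize}
The load is $L=-\bar f$, and $F=f+L$. We let $N\to\infty$ with all other parameters,
including $q$, fixed.

The first step is to identify the limiting motion. With $X=x/N$ and time measured in
units of $N$, it is the flow with velocity $f$ on the flats and $\mu(f)f$ on the
combs. To see this, consider a stage with $f>0$; negative forces follow by
reflection. Take $\phi$ from Eq.~(\ref{phi}) with $a$ replaced by $f$, and let
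$\Phi'=\phi$. Then $\Phi''+(f-V')\Phi'=1$ and $e^{-q}/f\le\phi\le e^q/f$. By It\^o's
formula,
\begin{equation}
\Phi(x(Nt))-\Phi(x(0))=Nt+\text{a martingale of variance at most }2Nt\,e^{2q}/f^2 .
\label{ito}
\end{equation}
In particular the change of $X$ is bounded in mean square, uniformly in $N$.

At a distance $y$ to the right of a junction, $\phi$ differs from its value in an
infinite comb or an infinite flat by at most $e^{q-fy}/f$. Those values have the
averages $\tau_+(f)$ and $1/f$. Hence
\begin{equation}
|\Phi(NX')-\Phi(NX)-N\vartheta(X,X')|\le C\,(1+|X'-X|),
\end{equation}
where $\vartheta(X,X')$ is the signed travel time of the limiting flow and $C$ does
not depend on $N$. Together with Eq.~(\ref{ito}), this shows that $X$ follows the
flow with a root mean square error $O(N^{-1/2})$, uniformly in the starting point.
The flow maps are Lipschitz, so the same holds over a whole period.

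The second step is to find the long-time behaviour of the flow. For $\mu>0$ define
$M_\mu(X)>X$ by the condition
\begin{equation}
\big(\text{comb length in }[X,M_\mu(X)]\big)
+\mu\,\big(\text{flat length in }[X,M_\mu(X)]\big)=1 .
\end{equation}
This increasing map is the effect of a positive force with comb mobility $\mu$,
acting for the time needed to cross one comb. A stage with force $g$ is therefore
$M_{\mu(g)}$, and a stage with force $-b$ is $M_{\mu(-b)}^{-1}$. Stage (c) lasts for
the crossing time of a cell minus that of a comb, so it is $M_{\mu(a)}^{-1}$
followed by a shift of one cell. Up to this shift, the map over one period is
\begin{equation}
\Psi=\big(M_{\mu(a)}^{-1}M_{\mu(g)}\big)\,\big(M_{\mu(-b)}^{-1}M_{\mu(g)}\big)^n .
\end{equation}

If $X$ is the left end of a comb, then $M_\mu(X)=X+1$ for every $\mu$. For any other
$X$ the interval $[X,M_\mu(X)]$ contains part of a flat, so $M_\mu(X)$ is strictly
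decreasing in $\mu$. Our assumptions are $\mu(-b)<\mu(g)$ and $\mu(a)\le\mu(g)$. It
follows that $\Psi$ fixes $0$ and $1+\ell$, and that $0<\Psi(X)<X$ in between. All
orbits therefore converge to $0$ on the circle of length $1+\ell$. The only
invariant probability measure of $\Psi$ on this circle is the point mass at $0$.

The third step is to return to the noisy system. Let $\pi_N$ be the distribution of
$X$ on the circle at the start of a period, in the time-periodic state. It is
invariant under the noisy dynamics. By the first step, every weak limit of $\pi_N$
is invariant under $\Psi$. By the second, $\pi_N$ converges to the point mass at
$0$. Thus the mean displacement, divided by $N$, tends to $+1$ in each stage with
force $g$, to $-1$ in each stage with force $-b$, and to $\ell$ in stage (c).

By Eq.~(\ref{bal}), the dissipation per period is $N[(n+1)g+nb+a\ell+o(1)]$. The
output per period is $NL[1+\ell+o(1)]$, where
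\begin{equation}
L=\frac{nI-g\tau_+(g)-\ell}{nS+\tau_+(g)+\ell/a}.
\end{equation}
Put $\ell=nk$ with $0<k<I$, so that $L>0$ for large $n$. Letting first $N\to\infty$
and then $n\to\infty$, we find
\begin{equation}
\frac1\eta-1\to\frac{(g+b+ak)(S+k/a)}{k(I-k)}=\frac{(\kappa I+k)^2}{k(I-k)} .
\end{equation}
For $k=\kappa I/(1+2\kappa)$ this equals $4\kappa(1+\kappa)$, which proves
Eq.~(\ref{comb}).

It remains to choose the teeth. From left to right, let one period of $W$ consist of
a well of width $w$ at level $0$, a terrace of width $m$ at level $q/2$, and a
barrier of width $w$ at level $q$. Thus $d=2w+m$. In Eq.~(\ref{tau}) the
well--barrier pairs can be summed exactly, and all other pairs contribute at most
$e^{q/2}/f$. Uniformly in $f>0$ this gives
\begin{equation}
\frac1{\mu(-f)}=e^q\chi(f)+O(e^{q/2}),\qquad
\frac1{\mu(f)}=e^{q-fm}\chi(f)+O(e^{q/2}),\qquad
\chi(f)=\frac{(1-e^{-fw})^2}{fd\,(1-e^{-fd})}.
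\end{equation}
For fixed $g$ and $b$ we have $a\to0$ as $q\to\infty$, so
$e^{-q}/\mu(a)\to\chi(0^+)=w^2/d^2$.

Take $w=5/2$, $m=3$ and $g=b=1$. Then $\chi(1)=0.1053\ldots$ and
$e^{-3}\chi(1)<w^2/d^2$. Both conditions in Eq.~(\ref{comb}) hold strictly for large
$q$, so they survive a slight smoothing of $W$. Moreover
\begin{equation}
\kappa^2e^q\to\frac{2(1+e^{-3})}{\chi(1)(1-e^{-3})^2}<22.1 .
\end{equation}
Since $1-(1+2\kappa)^{-2}\le4\kappa$ and $4\sqrt{22.1}<19$, this proves the upper
bound in Eq.~(\ref{R3}).

The construction does not need spatial asymmetry. Take the square wave $w=2$, $m=0$,
smoothed symmetrically, with the origin at the centre of a well. The whole potential
$V$ is then reflection symmetric, and $\chi(f)=\tanh(f)/4f$. With $b=1$ and $g=5$ we
have $\chi(5)<\chi(1)<\chi(0^+)$, so Eq.~(\ref{comb}) applies for large $q$, and
\begin{equation}
\kappa^2e^q\to\frac{6\,[\chi(1)+\chi(5)/5]}{[\chi(1)-\chi(5)]^2}<62 .
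\end{equation}
Hence, for large $q$, there are symmetric potentials and periodic drives with
\begin{equation}
1-\eta\le32\,e^{-q/2}.
\end{equation}
By Eq.~(\ref{half}), the same potentials lose at least half of the input under any
adiabatic drive.

\section{Conclusions}

We have studied how the barrier height limits the efficiency of an overdamped rocked
ratchet when the potential, the waveform and the load are all free. The efficiency
never exceeds $\tanh^4(q/4)$. Modulating the potential raises the limit to
$\tanh^2(q/4)$, which is approached by a slowly travelling square wave.

In the adiabatic limit the two-level time asymmetric drive is optimal. At low
temperature the smallest fraction of the input that is lost is
$9(q/12)^{1/3}e^{-q/3}$ to leading order, and it is reached with $\epsilon=1/3$. The
saw tooth has the right exponent but loses $3^{1/3}$ times as much. At finite
frequency the exponent improves from $1/3$ to $1/2$, and no drive can improve it
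further. Temporal asymmetry alone is enough to reach this exponent, although it
gives at most $50\%$ in the adiabatic limit.

Two questions remain open. The prefactor in Eq.~(\ref{R3}) is determined only to lie
between $8$ and $19$. Also, our constructions use steep walls together with very
large forces or very long cells. The upper bounds on $\eta$ remain valid when these
resources are restricted, but the optimum under such restrictions is not known.

\end{document}
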